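# A short proof of the vanishing theorem for tame harmonic bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Hao proved a vanishing theorem for the logarithmic Dolbeault complex of a tame harmonic bundle with nilpotent residues, by resolving that complex by sheaves of $L^2$ forms. We show that the resolution is unnecessary. For suitable metrics, smooth logarithmic forms are square integrable, and square integrable forms have integrable coefficients. These two facts and one orthogonal projection prove the theorem. The proof allows arbitrary residues.

## 1. Introduction

Let $(X,\omega)$ be a compact Kähler manifold of dimension $n$, let $D=\sum D_j$ be a simple normal crossing divisor, and put $U=X\setminus D$.

A *harmonic bundle* $(E,\theta,h)$ on $U$ is a Higgs bundle with a Hermitian metric for which $\partial_h+\bar\partial+\theta+\theta_h^*$ is flat. It is *tame* if the characteristic polynomials of the coefficients of $\theta$, in local logarithmic coordinate frames, extend holomorphically across $D$.

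For a real vector $\mathbf a=(a_j)$, let ${}_{\mathbf a}E$ be the sheaf on $X$ of holomorphic sections $f$ of $E$ that satisfy, locally,
$$|f|_h=O\Big(\prod_j|z_j|^{-a_j-\varepsilon}\Big)\quad\text{for every }\varepsilon>0,$$
where $D_j=\{z_j=0\}$. Put ${}^\diamond E={}_{\mathbf 0}E$. By Simpson and Mochizuki, this is a vector bundle on which $\theta$ has logarithmic poles. It therefore defines a complex, in degrees $0,\dots,n$,
$$\operatorname{Dol}({}^\diamond E,\theta)=\big({}^\diamond E\otimes\Omega_X^\bullet(\log D),\ \theta\wedge\big).$$

**Theorem.** *Let $(E,\theta,h)$ be a tame harmonic bundle on $U$. Let $L$ be a line bundle on $X$ with a smooth metric $h_L$ whose curvature is semipositive and has at least $n-k$ positive eigenvalues at every point. Let $B$ be a nef line bundle on $X$. Then*
$$\mathbb H^m\big(X,\operatorname{Dol}({}^\diamond E,\theta)\otimes L\otimes B\big)=0\qquad\text{for all }m>n+k.$$

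### Previous results

When $\theta$ has nilpotent residues, this is the main theorem of Deng and Hao [DH, Theorem A]. The case of the trivial harmonic bundle is due to Huang, Liu, Wan and Yang [HLWY], and for $D=\emptyset$ it goes back to Girbau.

For projective $X$ and ample $L$, Arapura [Ara] and Arapura, Hao and Li [AHL] proved such theorems through positive characteristic. In that setting nilpotence is known to be unnecessary; see [AHL] and [Zha, Remark 1.3]. Wei [Wei] obtained related theorems using twistor $\mathcal D$-modules. Zhao [Zha] extended the method of [DH] to the bundles ${}_{\mathbf a}E$ for nilpotent harmonic bundles, and Kim [Kim] did so for variations of Hodge structure.

The analytic proofs in [HLWY, DH, Zha, Kim] share one plan. They first identify the hypercohomology with an $L^2$ cohomology on $U$, and then show that the latter vanishes. In [DH] the identification requires:

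- a local $L^2$ Dolbeault lemma along $D$, in every bidegree;
- uniform Nakano curvature bounds for the bundles $\Lambda^pT_U\otimes E$;
- a description of the holomorphic $L^2$ forms;
- boundedness of $\theta$ in the Poincaré metric, which is where nilpotence is used.

### What is new

Our proof omits this identification. The hypercohomology is already computed by an elliptic complex of smooth forms on the compact manifold $X$. We choose metrics on $U$ for which
$$\{\text{smooth logarithmic forms on }X\}\ \subset\ L^2(U)\ \subset\ \{\text{logarithmic forms with }L^1\text{ coefficients}\}.$$
By the first inclusion and the Bochner inequality, a closed smooth form of degree $m>n+k$ is an $L^2$ limit of exact forms. By the second, it is also an $L^1$ limit of exact forms on $X$. A harmonic form on $X$ with this property is zero.

The argument uses no sheaves of $L^2$ forms, no $L^2$ Dolbeault lemma, no solution of a $(\bar\partial+\theta)$-equation, and no bound on $\theta$. It therefore also removes the nilpotence hypothesis. To my knowledge this is new for compact Kähler $X$ and general $k$.

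The proof is in §3. Its one local input is a crude, known growth bound for $h$, stated in §2. For completeness, §4 derives that bound from two foundational facts which [DH] also uses.

## 2. Notation and background

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if also $g\lesssim f$. For a Hermitian line bundle $M$, let $\Theta_M$ denote $i$ times its Chern curvature.

Let $s$ be the canonical section of $\mathcal O_X(D)$. Fix a smooth metric on this bundle, with curvature form $\Theta_D$, such that
$$\rho:=|s|^2\le e^{-1}.$$
In a chart where $D=\{z_1\cdots z_l=0\}$ we have $\rho\asymp|z_1\cdots z_l|^2$. Hence, if $d\mu_0$ is a smooth volume form on $X$,
$$\int_X\rho^{\kappa-1}\,d\mu_0<\infty\qquad\text{for every }\kappa>0.\tag{1}$$

The two foundational facts about tame harmonic bundles are the following.

**(F1)** [Sim90, Theorem 2], [Moc07, Theorem 8.58]. Each ${}_{\mathbf a}E$ is locally free, $\theta$ has logarithmic poles on it, and ${}_{\mathbf a+(b,\dots,b)}E={}_{\mathbf a}E$ for small $b>0$.

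**(F2)** [Moc07, Proposition 8.18]. Near each point of $D$, the Chern curvature of $h$ is bounded with respect to $h$ and the Poincaré metric of $(\Delta^*)^l\times\Delta^{n-l}$.

Fix a smooth metric $h_0$ on ${}^\diamond E$ over $X$.

**Growth lemma.** *There is $\delta>0$ such that, for every $\varepsilon>0$,*
$$\rho^{1-\delta}h_0\ \lesssim\ h\ \lesssim\ \rho^{-\varepsilon}h_0\qquad\text{on }U.\tag{2}$$

This says that the growth orders in a frame of ${}^\diamond E$ lie in $(-1,0]$. It is a weakening of the *weak norm estimate* of Simpson and Mochizuki; see [Moc11, Theorem 21.3.2] and [FFO, Theorem 1.4].

## 3. Proof of the theorem

Put $V={}^\diamond E\otimes L\otimes B$ and fix $m\ge n+k+1$. Consider the smooth vector bundles
$$F^j=\bigoplus_{p+q=j}V\otimes\Omega_X^p(\log D)\otimes\Lambda^{0,q}T_X^*$$
on $X$, and the operator $\nabla''=\bar\partial+\theta$. Over $U$, sections of $F^j$ are ordinary $V$-valued $j$-forms.

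Apply the usual Dolbeault lemma to the holomorphic bundles $V\otimes\Omega^p_X(\log D)$. It shows that the complex $(C^\infty(X,F^\bullet),\nabla'')$ computes the hypercohomology in the theorem. This complex is elliptic, because $\theta$ is a smooth bundle map $F^j\to F^{j+1}$ and does not affect the symbol.

Choose smooth metrics $|\cdot|_0$ on the bundles $F^j$. By the Hodge theorem for elliptic complexes [Wel, Chapter IV, §5], every class of degree $m$ has a representative $v\in C^\infty(X,F^m)$ with
$$\nabla''v=0,\qquad \int_X\langle\nabla''u,v\rangle_0\,d\mu_0=0\quad\text{for all }u\in C^\infty(X,F^{m-1}).\tag{3}$$
We show that $v=0$.

### Step 1. Metrics on $U$ and the Bochner inequality

This step is Girbau's argument [Dem, Chapter VII, §4], with a weight similar to those of [HLWY, DH].

Let $\gamma_j\ge0$ be the eigenvalues of $\Theta_L$ with respect to $\omega$. Since $X$ is compact, we may multiply $\omega$ by a small constant so that the largest $n-k$ of them are everywhere at least $4n$. Then
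$$\operatorname{tr}_{\omega+\Theta_L}\omega=\sum_j\frac1{1+\gamma_j}\le k+\tfrac14 .$$
Choose $\eta\in(0,1)$ with $(k+\frac14)/(1-\eta)\le k+\frac12$. Since $B$ is nef, it has a smooth metric $h_B$ with $\Theta_B\ge-\frac\eta2\omega$. Choose $0<t\le\delta/2$ with $t\Theta_D\ge-\frac\eta2\omega$.

Put $\tau=-\log\rho\ge1$ and $\psi=\log\tau$. The function $\psi:U\to[0,\infty)$ is proper. Give $V|_U$ the metric
$$g=h\,h_Lh_B\,(\rho\tau)^t .$$
On $U$ we have $(\rho\tau)^t=e^{-t(\tau-\psi)}$ and $i\partial\bar\partial\tau=\Theta_D$. So the metric $h_Lh_B(\rho\tau)^t$ on $L\otimes B$ has curvature form
$$\Theta=\Theta_L+\Theta_B+t(1-\tau^{-1})\Theta_D+t\,i\partial\psi\wedge\bar\partial\psi.\tag{4}$$
Define $\hat\omega=\omega+\Theta$. Our choices give
$$\hat\omega\ \ge\ (1-\eta)(\omega+\Theta_L)+t\,i\partial\psi\wedge\bar\partial\psi .$$
Thus $\hat\omega$ is a Kähler form on $U$, and
$$\hat\omega\gtrsim\omega,\qquad|\bar\partial\psi|_{\hat\omega}\lesssim1,\qquad\operatorname{tr}_{\hat\omega}\omega\le k+\tfrac12.\tag{5}$$
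From now on, norms without a subscript, formal adjoints, the contraction $\Lambda$ and the volume form $d\mu$ refer to $g$ and $\hat\omega$.

Let $\nabla'=\partial_g+\theta_h^*$. The connection $\nabla'+\nabla''$ is the tensor product of the flat connection on $E$ and the Chern connection on $L\otimes B$. Since $(\nabla')^2=(\nabla'')^2=0$, it follows that $i(\nabla'\nabla''+\nabla''\nabla')=\Theta\cdot\mathrm{id}$. Simpson's Kähler identities [Sim88, Lemma 3.1] are
$$(\nabla')^*=i[\Lambda,\nabla''],\qquad(\nabla'')^*=-i[\Lambda,\nabla'].$$
Substituting them into the Laplacians of $\nabla'$ and $\nabla''$ gives the usual identity $\Delta''=\Delta'+[\Theta,\Lambda]$.

At a point, choose an $\hat\omega$-orthonormal coframe $(\zeta_j)$ in which $\omega$ is diagonal, with eigenvalues $\lambda_j>0$. Then $\Theta=\hat\omega-\omega$ has eigenvalues $1-\lambda_j$. For $|I|+|J|=m$, the operator $[\Theta,\Lambda]$ multiplies $\zeta_I\wedge\bar\zeta_J$ by
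$$\sum_{j\in I}(1-\lambda_j)-\sum_{j\notin J}(1-\lambda_j)\ \ge\ m-n-\operatorname{tr}_{\hat\omega}\omega\ \ge\ \tfrac12 .$$
Integration by parts now gives
$$\tfrac12\|u\|^2\le\|\nabla''u\|^2+\|(\nabla'')^*u\|^2\qquad\text{for all }u\in C_c^\infty(U,F^m).\tag{6}$$

### Step 2. The two inclusions

Put $\kappa=t/2$. We claim that, pointwise on $U$ and for all $u\in F^m$,
$$\rho^{1-\kappa}\,|u|_0^2\,d\mu_0\ \lesssim\ |u|^2\,d\mu\ \lesssim\ \rho^{\kappa-1}\,|u|_0^2\,d\mu_0 .\tag{7}$$

It suffices to check this on a relatively compact part of a chart where $D=\{z_1\cdots z_l=0\}$. Let $\omega_e$ be the Euclidean metric. Let $\omega_c$ be the cylindrical metric, for which
$$\frac{dz_1}{z_1},\dots,\frac{dz_l}{z_l},\,dz_{l+1},\dots,dz_n$$
are orthonormal. The form $\partial\psi=\partial\tau/\tau$ has bounded coefficients in this coframe. So (4) and (5) give
$$\omega_e\lesssim\hat\omega\lesssim\omega_c .$$

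For a form $\alpha$ of type $(p,0)$ or $(0,q)$, increasing a Hermitian metric $\beta$ *decreases* $|\alpha|^2_\beta$ and *increases* $|\alpha|_\beta^2\,d\mu_\beta$. Indeed, diagonalize the larger metric with respect to the smaller, with eigenvalues $c_j\ge1$. The term with multi-index $I$ is then multiplied by $\prod_{j\in I}c_j^{-1}$ in the first expression and by $\prod_{j\notin I}c_j$ in the second.

On $\Lambda^{p,q}=\Lambda^{p,0}\otimes\Lambda^{0,q}$, let $|\cdot|_{c,e}$ be the norm that uses $\omega_c$ on the first factor and $\omega_e$ on the second. Inequalities between positive Hermitian forms are preserved by tensor products. Group the volume form with the second factor for the lower bound, and with the first factor for the upper bound. This gives
$$|\alpha|_{c,e}^2\,d\mu_{\omega_e}\ \lesssim\ |\alpha|_{\hat\omega}^2\,d\mu\ \lesssim\ |\alpha|_{c,e}^2\,d\mu_{\omega_c}\qquad(\alpha\in\Lambda^{p,q}).\tag{8}$$
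The norm $|\cdot|_{c,e}$ extends across $D$ as a smooth metric on $\Omega_X^p(\log D)\otimes\Lambda^{0,q}$. Also $d\mu_{\omega_e}\asymp d\mu_0$ and $d\mu_{\omega_c}\asymp\rho^{-1}d\mu_0$.

It remains to compare $g$ with the smooth metric $g_0=h_0h_Lh_B$. Use (2) with $\varepsilon=t/4$, the bounds $1\le\tau^t\lesssim\rho^{-t/4}$, and $\delta-t\ge\kappa$. We obtain
$$\rho^{1-\kappa}g_0\lesssim g\lesssim\rho^{\kappa}g_0 .$$
Tensoring this with (8) proves (7).

Let $\mathcal H$ be the Hilbert space of measurable $V$-valued $m$-forms $u$ on $U$ with $\|u\|<\infty$. Since $|v|_0$ is bounded, (1) and the upper bound in (7) show that $v\in\mathcal H$. By Cauchy–Schwarz, (1) and the lower bound in (7), every $u\in\mathcal H$ satisfies
$$\int_X|u|_0\,d\mu_0\le\Big(\int_X\rho^{\kappa-1}d\mu_0\Big)^{1/2}\Big(\int_X\rho^{1-\kappa}|u|_0^2\,d\mu_0\Big)^{1/2}\lesssim\|u\|.\tag{9}$$

### Step 3. Projection

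Let $\mathcal R\subset\mathcal H$ be the closure of $\nabla''C_c^\infty(U,F^{m-1})$, and let $w$ be the orthogonal projection of $v$ onto $\mathcal R^\perp$.

As a distribution on $U$, the form $w$ satisfies $(\nabla'')^*w=0$, because $w\perp\mathcal R$. It also satisfies $\nabla''w=0$, because $v$ and all elements of $\mathcal R$ do. By elliptic regularity, $w$ is smooth on $U$.

We apply the standard cutoff argument of Andreotti and Vesentini. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_\nu=\chi(\psi/\nu)$. These functions have compact support in $U$ and tend to $1$ pointwise. By (5), $|\bar\partial\chi_\nu|\lesssim1/\nu$. Since $\theta$ commutes with multiplication by functions,
$$\nabla''(\chi_\nu w)=\bar\partial\chi_\nu\wedge w,\qquad(\nabla'')^*(\chi_\nu w)=-(\bar\partial\chi_\nu\wedge\cdot)^*w .$$
So (6) gives $\|\chi_\nu w\|\lesssim\|w\|/\nu$. Letting $\nu\to\infty$ shows that $w=0$.

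Hence $v\in\mathcal R$. That is, there are $u_\nu\in C_c^\infty(U,F^{m-1})$ with $\nabla''u_\nu\to v$ in $\mathcal H$. By (9), this convergence also holds in $L^1(X,F^m)$. Extended by zero, each $u_\nu$ is smooth on $X$. Since $|v|_0$ is bounded, (3) gives
$$\int_X|v|_0^2\,d\mu_0=\lim_{\nu\to\infty}\int_X\langle\nabla''u_\nu,v\rangle_0\,d\mu_0=0 .$$
Thus $v=0$, and the theorem is proved. $\qquad\blacksquare$

## 4. Proof of the growth lemma

A reader who accepts the weak norm estimate can skip this section. We use (F1), (F2), and the Ohsawa–Takegoshi theorem for extension from a point, in the following form [Ohs].

> Let $W\subset\Delta^n$ be a pseudoconvex domain and $G$ a Nakano semipositive Hermitian holomorphic bundle on $W$. For $x\in W$ and $\xi\in G_x$, there is a holomorphic section $f$ with $f(x)=\xi$ and $\int_W|f|^2\le C_n|\xi|^2$. The integral uses Lebesgue measure, and $C_n$ depends only on $n$.

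Combining this with the mean value inequality is a standard device, familiar from Demailly's approximation theorem. In the present setting the mean value step goes back to Mochizuki and also appears in [DH], and extension theorems are used in [FFO].

The upper bound in (2) is the definition of ${}^\diamond E$, applied to a local frame.

For the lower bound, take a chart $\Delta^n$ on which ${}^\diamond E$ has a holomorphic frame and $D=\{z_1\cdots z_l=0\}$. Put
$$W=\{\max_j|z_j|<\tfrac12\}\setminus D,\qquad r=|z_1\cdots z_l|^2,\qquad\phi=|z|^2-n-\sum_{j\le l}\log(-\log|z_j|^2).$$
On $W$ we have $\phi\le0$, and $i\partial\bar\partial\phi$ is comparable to the Poincaré metric. By (F2), we can fix $N>0$ such that $he^{-N\phi}$ is Nakano semipositive and $he^{N\phi}$ is Griffiths seminegative. Note that $e^{-N\phi}\lesssim r^{-\varepsilon}$ for every $\varepsilon>0$. By (F1), fix $b>0$ with ${}_{(b,\dots,b)}E={}^\diamond E$.

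Let $x\in W$ with $\max_j|x_j|\le\frac15$, and let $\xi\in E_x$. The constants below do not depend on $x$ or $\xi$. Since $\log r$ is pluriharmonic on $W$, the extension theorem applies to the metric $he^{-N\phi}r^{b-1}$. It gives a holomorphic section $f$ on $W$ with $f(x)=\xi$ and
$$Q:=\int_W|f|_h^2\,e^{-N\phi}r^{b-1}\ \lesssim\ r(x)^{b/2-1}\,|\xi|_h^2 .$$

For $y\in W$ with $\max_j|y_j|\le\frac14$, let $P_y\subset W$ be the polydisc centred at $y$ with radii $|y_j|/2$ for $j\le l$ and $\frac18$ for $j>l$. Its volume is $\asymp r(y)$, and $r\asymp r(y)$ on it. The function $|f|_h^2e^{N\phi}$ is plurisubharmonic, by Griffiths seminegativity. Therefore
$$|f(y)|_h^2\,e^{N\phi(y)}\ \lesssim\ r(y)^{-1}\int_{P_y}|f|_h^2\,e^{N\phi}\ \lesssim\ r(y)^{-b}\,Q.\tag{10}$$

Thus $f$ is a section of ${}_{(b,\dots,b)}E={}^\diamond E$ on $\{\max_j|z_j|<\frac14\}$, so its coefficients in the frame are holomorphic there. The torus $\{|z_1|=\dots=|z_n|=\frac15\}$ is compact in $W$, and on it (10) bounds these coefficients by a constant times $Q^{1/2}$. By the maximum principle, the same bound holds at $x$. Hence
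$$|\xi|_{h_0}^2\ \lesssim\ Q\ \lesssim\ r(x)^{b/2-1}\,|\xi|_h^2 .$$
This is the lower bound in (2) near the centre of the chart, with $\delta=b/2$. Compactness of $X$ finishes the proof. $\qquad\blacksquare$

## 5. Real twists

The same proof extends Kim's theorem for variations of Hodge structure [Kim, Theorem 1.2] to all tame harmonic bundles.

**Corollary.** *Let $(E,\theta,h)$ be a tame harmonic bundle on $U$, let $B$ be a nef line bundle, and let $\mathbf a$ be a real vector. Let $L$ be a line bundle such that $c_1(L)+\sum a_j[D_j]$ contains a smooth semipositive $(1,1)$-form $\alpha$ of rank at least $n-k$ everywhere. Then*
$$\mathbb H^m\big(X,\operatorname{Dol}({}_{\mathbf a}E,\theta)\otimes L\otimes B\big)=0\qquad\text{for }m>n+k.$$

*Proof.* Choose smooth metrics on the bundles $\mathcal O_X(D_j)$, with canonical sections $s_j$, and put $\sigma=\prod_j|s_j|^{2a_j}$. By the $\partial\bar\partial$-lemma, there is a smooth metric $h_L$ such that $\sigma h_L$ has curvature form $2\pi\alpha$ on $U$.

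The bundle ${}_{\mathbf a}E$ is the prolongation of order zero for the metric $\sigma h$. This metric still satisfies (F2), because its curvature differs from that of $h$ by a scalar form that is smooth on $X$. So §4 proves (2) for $\sigma h$ and a smooth metric $h_0$ on ${}_{\mathbf a}E$.

Now run §3 with $V={}_{\mathbf a}E\otimes L\otimes B$, with $g=\sigma h\,h_Lh_B(\rho\tau)^t$, and with $2\pi\alpha$ in place of $\Theta_L$. $\qquad\blacksquare$
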